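# A short proof of the Heckenberger–Yamane theorems on Coxeter groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger and Yamane proved that the Coxeter groupoid of a generalized root system acts faithfully and satisfies Matsumoto's theorem. We derive both results from one lemma: if braid moves cannot create two equal adjacent letters in a word $u$, then $u$ makes the simple root $\alpha_j$ negative exactly when braid moves can bring $j$ to the end of $u$. The proof starts from the axioms and uses no length formula, exchange condition or chamber geometry. The weak exchange condition, the third main result of Heckenberger and Yamane, also follows.

## 1. Introduction

### Previous proofs

Heckenberger and Yamane [HY] attach to a generalized root system a groupoid $W$, defined by Coxeter relations, and a linear representation $\rho$ of $W$. They prove that $\rho$ is faithful and that Matsumoto's theorem [M] holds in $W$.

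After an analysis of rank two, they prove three statements by a simultaneous induction with a second induction nested inside it. One of these statements is the *length formula*: the length of an element is the number of positive roots it makes negative. This gives faithfulness. They then prove a weak exchange condition and deduce Matsumoto's theorem from it by another induction. A textbook account of the theory is [HS, Chapter 9]. Related frameworks are developed in [K], [Dy] and [GHS1].

The simplest proof of such a Matsumoto theorem known to me is due to Gorelik, Hinich and Serganova [GHS2]. They work with graphs whose edges are labelled by roots, and they also allow non-reflectable roots, which do not occur in [HY]. Their proof avoids exchange conditions and has three stages:

1. Prove the length formula for the graph.
2. Show that subsets of simple roots give subgraphs of the same kind, and describe the graphs of rank two.
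3. Compare two shortest paths by induction, with cases according to where the first root of each path occurs in the other.

One of their axioms says that a vertex is determined by its positive roots. For the Cayley graph of $W$ this is a strong form of faithfulness, and for Coxeter groups they quote it from [Hu]. To recover the theorems of [HY] without assuming it, one can apply their result to the graph of positive systems. One must then still verify the Coxeter relations for $\rho$ and pass from shortest paths to arbitrary closed paths.

### What is new

The theorems are those of [HY], in full generality. The contribution is the proof, which occupies Sections 3 and 4. It is simpler in three specific respects.

- **The length formula is not used.** Roots are counted only in the rank two lemma, and no rank two systems are listed or classified.
- **Faithfulness and Matsumoto's theorem need no separate arguments.** Both are immediate from Proposition 3.
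- **The main induction concerns one word.** No pair of paths has to be compared by cases. Once Lemma 2 is known, two words are compared by cancelling a common last letter.

The ingredients have classical sources. The words called *tight* below are the M-reduced words of Tits [T]. Counting sign changes in rank two comes from [HY]. Splitting off a maximal dihedral factor is the standard way to prove that $\ell(ws)>\ell(w)$ implies $w\alpha_s>0$ in a Coxeter group; see [B, V.4.4], [De], [Hu, §5.4], and [K] for a generalization to coloured graphs.

The new step is to split *braid classes of words* instead of group elements. The positivity argument then proves Matsumoto's theorem as well. I have not seen this in the literature. No result from the cited works is used in Sections 2–5.

## 2. Definitions and statement

### Root systems

Let $N$ and $A$ be nonempty sets, and let each $i\in N$ act on $A$ by an involution $a\mapsto i\triangleright a$. Let $V$ be a real vector space with basis $(\alpha_i)_{i\in N}$, the *simple roots*. Write $x>0$ if $x\in V$ is nonzero and has nonnegative coordinates, and $x<0$ if $-x>0$.

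A *generalized root system* consists of sets of *roots* $R_a\subset V$ and maps $\sigma_{i,a}\in \mathrm{GL}(V)$, for $a\in A$ and $i\in N$, satisfying the following axioms.

- **(A1)** $R_a=R_a^+\cup -R_a^+$, where $R_a^+=R_a\cap\sum_i\mathbb N_0\alpha_i$.
- **(A2)** $R_a\cap\mathbb R\alpha_i=\{\pm\alpha_i\}$.
- **(A3)** $\sigma_{i,a}R_a=R_{i\triangleright a}$, $\ \sigma_{i,a}\alpha_i=-\alpha_i$, and $\sigma_{i,a}\alpha_j\in\alpha_j+\mathbb N_0\alpha_i$ for $j\ne i$.
- **(A4)** $\sigma_{i,i\triangleright a}\,\sigma_{i,a}=1$.
- **(A5)** For $i\neq j$ put $U_{ij}=\mathbb R\alpha_i+\mathbb R\alpha_j$ and $m_{ij}(a)=|R_a^+\cap U_{ij}|$. If $m=m_{ij}(a)$ is finite, then $(ij)^m\triangleright a=a$.

This is the definition of [HY] in coordinates. There each $a$ has its own basis $(\alpha_{i,a})$, which we identify with $(\alpha_i)$. Their last axiom, that the size of the orbit of $a$ under $ij$ divides $m$, is (A5). We do not need their assumption that the action on $A$ is transitive. The sets $N$, $A$ and $R_a$ may be infinite, and non-real roots are allowed.

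### Words

A *word* is a finite sequence $u=i_1\cdots i_n$ in $N$, possibly empty, together with a *source* $a\in A$. Its length is $|u|=n$ and its *target* is $i_1\cdots i_n\triangleright a$. If $n\ge1$, it *begins* with $i_1$ and *ends* in $i_n$. In a product $uv$, the source of $u$ is the target of $v$. Put

$$\sigma_u=\sigma_{i_1,\,i_2\cdots i_n\triangleright a}\cdots\sigma_{i_{n-1},\,i_n\triangleright a}\,\sigma_{i_n,a}.$$

The reversed word $u^{-1}$ goes from the target of $u$ to its source, and $\sigma_{u^{-1}}=\sigma_u^{-1}$ by (A4).

Two facts are immediate from the axioms.

- **(F1)** The map $\sigma_{i,a}$ changes only the $\alpha_i$-coordinate of a vector. By (A1)–(A3), it therefore preserves the sign of every root in $R_a$ except $\pm\alpha_i$.
- **(F2)** The maps $\sigma_{i,a}$ and $\sigma_{j,a}$ preserve $U_{ij}$, have determinant $-1$ on it, and induce the identity on $V/U_{ij}$. In particular, $m_{ij}(a)=\frac12|R_a\cap U_{ij}|$ is constant along any word in the letters $i,j$.

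If $m=m_{ij}(a)$ is finite, the two alternating words $iji\cdots$ and $jij\cdots$ of length $m$ and source $a$ have the same target, by (A5). A *braid move* replaces one of them by the other inside a word. Write $u\sim v$ if $u$ and $v$ are connected by braid moves. This relation preserves source, target and length, and it is compatible with products and reversal.

### The groupoid

The *Coxeter groupoid* $W$ has identities $e_a$ and generators $s_{i,a}\colon a\to i\triangleright a$. Its relations are $s_{i,i\triangleright a}s_{i,a}=e_a$ and the braid relations just described. As in [HY], a product of non-composable elements is $0$. Every nonzero element is the product $s_u$ of the generators along some word $u$. The word $u$ is *reduced* if no shorter word represents $s_u$.

Let $\iota_a$ and $P_a$ be the inclusions and projections of $\bigoplus_{a\in A}V$.

**Theorem (Heckenberger–Yamane).**

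1. *The assignment $e_a\mapsto\iota_aP_a$, $\ s_{i,a}\mapsto\iota_{i\triangleright a}\sigma_{i,a}P_a$ defines a faithful representation $\rho$ of $W$.*
2. *If $u$ and $v$ are reduced and $s_u=s_v$, then $u\sim v$.*

Part 2 is Matsumoto's theorem. It says that $u$ and $v$ are already equal in the semigroup $\widetilde W$ of [HY], in which the relations $s_{i,i\triangleright a}s_{i,a}=e_a$ are omitted.

## 3. Rank two

**Lemma 1.** *Let $i\ne j$, $a\in A$ and $m=m_{ij}(a)$.*

**(a)** *Let $p$ be an alternating word in $i,j$ with source $a$. If $|p|<m$ and $p$ does not end in $j$, then $\sigma_p\alpha_j\in\mathbb N_0\alpha_i+\mathbb N_0\alpha_j$.*

**(b)** *If $m$ is finite, the two alternating words $p,q$ in $i,j$ of length $m$ and source $a$ satisfy $\sigma_p=\sigma_q$.*

*Proof.* Put $U=U_{ij}$.

(a) We use induction on $|p|$, for all $i,j,a$ at once. The empty word is clear. Otherwise $p=p'i$, and $\sigma_p\alpha_i=-\sigma_{p'}\alpha_i<0$ by induction, with $i$ and $j$ interchanged. If also $\sigma_p\alpha_j<0$, then $\sigma_p$ makes all $m$ roots of $R_a^+\cap U$ negative. By (F1), this takes at least $m$ letters. So $\sigma_p\alpha_j$ is a positive root, and it lies in $U$ by (F2).

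(b) Apply the letters of $p$ to $R_a$ one at a time, from right to left. If $p=p''kp'$ with $k$ a letter, this letter changes only the signs of the images of $\pm\beta$, where $\beta=\sigma_{p'}^{-1}\alpha_k$. It turns the image of $\beta$ from positive to negative. By (a), applied to $p'^{-1}$, we have $\beta\in R_a^+\cap U$.

Thus each letter makes one more root of $R_a^+\cap U$ negative and changes no other sign on $R_a^+$. After $m$ letters, the positive roots made negative are exactly those in $U$. The same holds for $q$.

Hence $h=\sigma_p\sigma_q^{-1}$ permutes $R_b^+$, where $b$ is the common target of $p$ and $q$. It therefore permutes the simple roots, since these are the positive roots that are not sums of two or more positive roots. By (F2), $h$ is the identity on $V/U$, so it fixes $\alpha_k$ for $k\ne i,j$. It has determinant $1$ on $U$, so it does not swap $\alpha_i$ and $\alpha_j$. Thus $h=1$. ∎

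By (b), $u\sim v$ implies $\sigma_u=\sigma_v$. Together with (A4), this shows that $\rho$ is well defined.

## 4. Proof of the theorem

Call a word $u$ **tight** if no word $v\sim u$ has two equal adjacent letters. Reduced words are tight, because two equal adjacent letters cancel in $W$. If $u$ is tight and $u\sim vp$, then $v$ and $p$ are tight. Let

$$E(u)=\{\,j\in N:\ \text{some word } v\sim u \text{ ends in } j\,\}.$$

**Lemma 2.** *Let $u$ be tight. Then $\sigma_u\alpha_j>0$ if $j\notin E(u)$, and $\sigma_u\alpha_j<0$ if $j\in E(u)$.*

*Proof.* We prove the first assertion by induction on $|u|$. The empty word is clear. Otherwise let $u$ have source $a$ and end in $i$, and let $j\notin E(u)$, so that $j\neq i$. Among all words $vp\sim u$ in which $p$ uses only the letters $i$ and $j$, choose one with $p$ as long as possible. Then

$$i,j\notin E(v),\qquad p \text{ is alternating and ends in } i,\qquad 1\le |p|<m_{ij}(a). \tag{$*$}$$

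Indeed, maximality gives $|p|\geq1$ and $i,j\notin E(v)$. The word $p$ alternates because $u$ is tight, and it ends in $i$ because $j\notin E(u)$. If $|p|\ge m_{ij}(a)$, a braid move on its last $m_{ij}(a)$ letters would put $j$ in $E(u)$.

By induction, $\sigma_v\alpha_i>0$ and $\sigma_v\alpha_j>0$. By Lemma 1(a), the nonzero vector $\sigma_u\alpha_j=\sigma_v\sigma_p\alpha_j$ is a nonnegative combination of these two vectors. So it is positive.

For the second assertion, let $u\sim vj$. Then $j\notin E(v)$ because $u$ is tight. Hence $\sigma_u\alpha_j=-\sigma_v\alpha_j<0$. ∎

**Proposition 3.** *If $u$ and $v$ are tight words with the same source and $\sigma_u=\sigma_v$, then $u\sim v$.*

*Proof.* We use induction on $|u|+|v|$. If both words are empty, there is nothing to prove. Otherwise we may assume that $v=v'j$. By Lemma 2, $E(u)=E(v)$, so $u\sim u'j$ for some word $u'$. The words $u'$ and $v'$ are tight, have the same source, and satisfy $\sigma_{u'}=\sigma_{v'}$. By induction $u'\sim v'$, and so $u\sim v$. ∎

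*Proof of the Theorem.* If $u$ has source $a$ and target $b$, then $\rho(s_u)=\iota_b\sigma_uP_a$. This operator is nonzero and determines $a$ and $\sigma_u$. For reduced words $u$ and $v$, Proposition 3 therefore gives

$$s_u=s_v\ \Longrightarrow\ \rho(s_u)=\rho(s_v)\ \Longrightarrow\ u\sim v\ \Longrightarrow\ s_u=s_v .$$

Every nonzero element of $W$ is represented by a reduced word, so both parts follow. ∎

## 5. Consequences

The two tools on which the proof in [HY] rests, the length formula and the weak exchange condition, now follow quickly.

**Corollary 4.** *A word is reduced if and only if it is tight. A reduced word $u$ with source $a$ makes exactly $|u|$ roots of $R_a^+$ negative.*

*Proof.* Let $u$ be tight, and let $v$ be a reduced word for $s_u$. Proposition 3 gives $u\sim v$, so $|u|=|v|$ and $u$ is reduced. The converse was noted above.

If $u=u'i$ is reduced, then $\sigma_u\alpha_i<0$ and $\sigma_{u'}\alpha_i>0$ by Lemma 2. By (F1), $\sigma_{i,a}$ maps $R_a^+\setminus\{\alpha_i\}$ bijectively onto $R^+_{i\triangleright a}\setminus\{\alpha_i\}$. So $u$ makes exactly one more positive root negative than $u'$ does. The count follows by induction. ∎

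The first assertion extends Tits's solution of the word problem: any word can be brought to reduced form by braid moves and deletions of equal adjacent letters.

**Corollary 5 (weak exchange condition).** *Let $u$ be a nonempty reduced word with source $a$, and suppose that $\sigma_u\alpha_j=\alpha_k$. Then there are letters $j_1,\dots,j_r$ and $k=k_1,k_2,\dots,k_{r+1}=j$, with $j_n\ne k_n$ and with $j_1$ the first letter of $u$, such that*

$$u\sim C_1\cdots C_r,$$

*where:*

- *$C_n=j_nk_nj_n\cdots$ is alternating of length $m_{j_nk_n}(a_n)-1$, with $a_n$ its source;*
- *$k_{n+1}\in\{j_n,k_n\}$ is the letter for which $C_nk_{n+1}$ is alternating.*

*Moreover, $C_1\cdots C_r\,j\sim k\,C_1\cdots C_r$, whether these two sequences of letters are given the source $a$ or the source $j\triangleright a$.*

Thus $k_{n+1}=j_n$ if $m_{j_nk_n}(a_n)$ is odd, and $k_{n+1}=k_n$ if it is even. This is the statement of [HY], with braid equivalence in place of equality in $W$.

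*Proof.* Let $l$ be the first letter of $u$. The word $u^{-1}$ is tight and ends in $l$. Since $\sigma_u^{-1}\alpha_k=\alpha_j>0$, Lemma 2 gives $k\notin E(u^{-1})$, and in particular $k\ne l$.

Apply the factorization $(*)$ to $u^{-1}$ and reverse it. We obtain $u\sim Cv$, where $k,l\notin E(v^{-1})$ and $C=lkl\cdots$ is alternating with $1\le|C|<m$. Here $m$ is the value of $m_{kl}$ along $C$.

By Lemma 1(a), $\sigma_C^{-1}\alpha_k=x\alpha_k+y\alpha_l$ with $x,y\in\mathbb N_0$. Therefore

$$\alpha_j=x\,\sigma_v^{-1}\alpha_k+y\,\sigma_v^{-1}\alpha_l .$$

Both roots on the right are positive by Lemma 2, so $x+y=1$. Hence there is $k'\in\{k,l\}$ with

$$\sigma_C\alpha_{k'}=\alpha_k\qquad\text{and}\qquad \sigma_v\alpha_j=\alpha_{k'}.$$

By Lemma 2, $C$ does not end in $k'$. The alternating word $kC$ sends $\alpha_{k'}$ to $-\alpha_k$, so $|kC|\ge m$ by Lemma 1(a). Thus $m$ is finite and $|C|=m-1$.

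Put $C_1=C$, $j_1=l$ and $k_2=k'$. If $v$ is empty, then $k'=j$ and the factorization is complete. Otherwise apply induction to the shorter reduced word $v$.

Finally, $C_nk_{n+1}\sim k_nC_n$ is a single braid move, whether the source is $a_n$ or $k_{n+1}\triangleright a_n$. Applying these moves for $n=r,\dots,1$ proves the last assertion. ∎

## 6. A remark on Coxeter groups

Section 4 never refers to the sets $R_a$ directly, and it needs only nonnegative *real* coefficients in Lemma 1(a). It therefore applies unchanged to the geometric representation of an arbitrary Coxeter group, where $A$ is a point and

$$\sigma_i\alpha_i=-\alpha_i,\qquad \sigma_i\alpha_j=\alpha_j+2\cos(\pi/m_{ij})\,\alpha_i\quad (j\ne i).$$

In this case Lemma 1 is the usual dihedral computation [Hu, §§5.3–5.4]. For part (a), put $t=|p|$ and $\theta=\pi/m_{ij}$. The two coefficients of $\sigma_p\alpha_j$ are $\sin(t\theta)/\sin\theta$ and $\sin((t+1)\theta)/\sin\theta$, or $t$ and $t+1$ when $m_{ij}=\infty$. Part (b) is the relation $(\sigma_i\sigma_j)^{m_{ij}}=1$.

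Lemma 2 and Proposition 3 thus also give, in one argument, the faithfulness of the geometric representation, Matsumoto's theorem and Tits's solution of the word problem for all Coxeter groups.
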